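\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{te}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{de}{Definition}[section]
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\La}{\Lambda}
\newcommand{\hL}{\widehat{\Lambda}}
\newcommand{\hP}{\widehat{P}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{\bf On the unitary representations of the Yangian\\ by difference operators}
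\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Gerasimov, Kharchev, Lebedev and Oblezin represented the Yangian $Y(\g)$ by
difference operators depending on a collection of polynomials $R_i(u)$. For
every simple Lie algebra $\g$ we determine when these operators define a
spherical unitary representation. This happens exactly when the roots of each
$R_i$ are symmetric about a line and lie in an explicit strip around it. The
unitary structure is then unique, the representation is irreducible, and the
action of $\g$ integrates to the complex group. Conversely, every spherical
unitary representation with polynomial Cartan series is obtained in this way.
We also classify the positive traces of this kind on all shifted Yangians.
They are parameterized by nonnegative Laurent polynomials with exponents in
explicit polytopes.
\end{abstract}

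\section{Introduction}

Let $\g$ be a simple complex Lie algebra. To monic polynomials $R_i(u)$ of
suitable degrees, one for each simple root $\alpha_i$, Gerasimov, Kharchev,
Lebedev and Oblezin \cite[Theorem 3.1]{GKLO} attached a representation $\Phi_R$
of the Yangian $Y(\g)$ by difference operators. They proposed to regard it as a
quantization of a moduli space of monopoles. Their theorem was extended to
shifted Yangians in \cite{KWWY}, \cite{BFN}, \cite{NW}, and the images of
$\Phi_R$ were identified with quantized Coulomb branches. The algebraic theory
is by now well developed; see \cite{W}, \cite{HZ}, \cite{KLLPW}, \cite{MW}.

In the theorem of \cite{GKLO} the operators act on all meromorphic functions,
and the roots $\nu_{i,k}$ of $R_i$ are arbitrary complex numbers. No Hilbert
space appears. In this paper we find the exact range of parameters for which the
operators define a spherical unitary representation, and we prove a converse.
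Unitarity is understood as for complex groups: the adjoint operators form a
second, commuting copy of the algebra. In the notation of \cite{GKLO}, with
$\hbar>0$, the range is
\[
R_i(u)\in\RR[u],\qquad |\im\nu_{i,k}|<\tfrac{\hbar}{4}(\alpha_i,\alpha_i).
\]
In this range the scalar product is unique, the representation is irreducible,
and it carries a unitary action of the complex group $G$. Moreover, there are no
other spherical unitary representations in which the series $A_i(u)$ of
\cite{GKLO} are polynomials up to scalar factors. This is Theorem \ref{main}. It
is deduced from Theorem \ref{general}, which solves the same problem for an
arbitrary shift. There the scalar product is no longer unique, and all
possibilities are listed.

The integral formula for the scalar product is not new. It is the formula for
sphere correlation functions of \cite{DFPY}, and its interpretation as a unitary
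representation is due to Gaiotto \cite{G}; for $\mathfrak{sl}(2)$ compare also
the separated variables of \cite{DKM}. The corresponding trace on conical
Coulomb branches was constructed rigorously by Klyuev \cite{K}; see also
\cite{Z}, \cite{GHRWZ}. So for simply laced $\g$ and real $\nu_{i,k}$, the
existence statement should be regarded as known. Our main contribution is the
opposite direction: the necessity of the bound, the uniqueness, and the
completeness of the list.

The problem of classifying positive traces comes from \cite{BPR} and \cite{ES}.
Etingof, Klyuev, Rains and Stryker \cite{EKRS} solved it for Kleinian
singularities of type A, which is the case of Theorem \ref{general} with
$\g=\mathfrak{sl}(2)$ and one variable. Some other gauge theories of rank one
are treated in \cite{KV}. For the algebras $U(\mathfrak{gl}(N))$ it amounts to
finding the spherical unitary dual of $GL(N,\CC)$, which was determined by Vogan
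\cite{V}. Our answer has the same shape as his: a real root of $R_i$ plays the
part of a unitary character, and a pair of conjugate roots that of a Stein
complementary series. We know of no earlier classification for general $\g$ and
an arbitrary number of variables.

From \cite{EKRS} we borrow the idea of testing positivity only on the Cartan
subalgebra and on the simple root generators, together with the use of the
density of polynomials. In several variables two further difficulties arise. A
positive functional need not come from a measure, and the variables need not be
real on the spectrum. They are dealt with in Lemmas \ref{growth}, \ref{measure}
and \ref{vertex}. We do not treat non-spherical representations.

Section 2 fixes the presentation of the Yangian and the notion of unitarity.
Section 3 states the results and constructs the representations. Section 4
proves that the list is complete by reducing to one vertex of the Dynkin
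diagram, and Section 5 settles the case of one vertex.

\section{The Yangian and its conjugations}

Let $(a_{ij})_{i,j\in I}$ be the Cartan matrix of $\g$, and fix a total order on
$I$. Let $d_i\in\{1,2,3\}$ be the coprime integers for which $b_{ij}=d_ia_{ij}$
is symmetric. For adjacent $i,j$ we have $-b_{ij}=\max(d_i,d_j)$. We rescale the
spectral parameter of \cite{GKLO} so that $\imath\hbar=2$; the real line of the
introduction becomes the imaginary axis. Laurent series are taken in $u^{-1}$,
and $\Res$ denotes the coefficient of $u^{-1}$.

\begin{de}
Let $\mu\in\ZZ^I$. The shifted Yangian $Y=Y_\mu(\g)$ is generated by elements
$e_i(p)$, $f_i(p)$, linear in $p\in\CC[y]$, and by the commuting coefficients of
monic Laurent series $H_i(u)$ of degree $\mu_i$. The relations are
\begin{gather}
H_i(u)\,e_j(p)\,H_i(u)^{-1}=e_j\Big(\frac{u-y+b_{ij}}{u-y-b_{ij}}\,p\Big),
\label{He}\\
[e_i(yp),e_j(q)]-[e_i(p),e_j(yq)]=b_{ij}\big(e_i(p)e_j(q)+e_j(q)e_i(p)\big),
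\label{ee}\\
[e_i(p),f_j(q)]=2\delta_{ij}\Res\, p(u)q(u)H_i(u),\label{ef}
\end{gather}
the analogues of (\ref{He}), (\ref{ee}) for $f$ with $b_{ij}$ replaced by
$-b_{ij}$, and the Serre relations.
\end{de}

For $\mu=0$ this is $Y(\g)$, with $E_i^{(s)}=e_i(y^s)$ and $F_i^{(s)}=f_i(y^s)$.
For a collection $P=(P_i)$ of monic Laurent series put
\[
Q_{ij}[P](u)=\prod_{s=1}^{-a_{ji}}P_j\big(u+(1-a_{ji}-2s)d_j\big),\qquad
Q_i=\prod_{j\ne i}Q_{ij},
\]
\[
D_i[P](u)=\frac{P_i(u+d_i)P_i(u-d_i)}{Q_i[P](u)} .
\]
We shall repeatedly use that \emph{all shifts occurring in $Q_i$ are smaller
than $d_i$ in absolute value}.

Let $m\in\ZZ_{\ge0}^I$, and let $R_i$ be monic scalar Laurent series with
\begin{equation}\label{deg}
\deg R_i=\mu_i+\sum_j m_ja_{ji}.
\end{equation}
As in \cite[Lemma 2.1]{GKLO}, the invertibility of the Cartan matrix shows that
the equations
\begin{equation}\label{HP}
H_i(u)=R_i(u)/D_i[P](u)
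\end{equation}
have a unique solution in monic series $P_i$ of degree $m_i$, over any
commutative algebra containing the coefficients of the $H_i$. A change of $m$
and $R$ multiplies the $P_i$ by scalar series. Up to such a factor and a shift
of $u$, they are the series $A_i(u)$ of \cite{GKLO}. Relation (\ref{He}) becomes
\begin{equation}\label{Pe}
P_i(u)\,e_j(p)\,P_i(u)^{-1}
=e_j\Big(\Big(\frac{u-y-d_i}{u-y+d_i}\Big)^{\delta_{ij}}p\Big),
\end{equation}
and the same formula holds for $f_j$ with the inverse factor.

\begin{lem}\label{extreme}
(i) Let the $R_i$ be nonzero rational functions. There are only finitely many
collections $S$ of monic polynomials of given degrees such that all $R_i/D_i[S]$
are polynomials. Every root of such an $S$ is congruent modulo $\ZZ$ to a zero
of some $R_i$.

(ii) Let the $S_i$ be monic rational functions. If for each $i$ all zeros and
poles of $D_i[S]$ lie in the strip $|\re u|<d_i$, then all $S_i=1$.
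\end{lem}

\begin{proof}
Among the zeros and poles of all the $S_j$ in one class modulo $\ZZ$, let $a$ be
the rightmost, and let it belong to $S_i$. At $u=a+d_i$ every factor of $D_i[S]$
except $S_i(u-d_i)$ is evaluated to the right of $a$. So the order of $D_i[S]$
at $a+d_i$ equals the order of $S_i$ at $a$. The same holds at $a-d_i$ for the
leftmost point. In (i) this confines the roots of $S$ to a finite set. In (ii)
it would give the rightmost point a negative real part and the leftmost point a
positive one.
\end{proof}

For a function of complex variables write $p^*(x)=\overline{p(-\bar x)}$. A
monic polynomial is \emph{Hermitian} if its multiset of roots is invariant under
$\nu\mapsto-\bar\nu$. Fix complex numbers $\eta_i$ of modulus one, and put
$t_i=(-1)^{\mu_i}\eta_i^2$. The formulas
\begin{equation}\label{rho}
\begin{gathered}
\rho(e_i(p))=-\eta_if_i(p^*),\qquad
\rho(f_i(p))=-(-1)^{\mu_i}\eta_i^{-1}e_i(p^*),\\
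\rho(H_i(u))=(-1)^{\mu_i}H_i(-u),
\end{gathered}
\end{equation}
where $\rho$ acts on series coefficientwise, define an antilinear automorphism
of $Y$. Its square fixes $H_i$ and multiplies $e_i$, $f_i$ by $t_i^{-1}$, $t_i$.
For $\mu=0$ and $\eta_i=1$ it extends the conjugation of $\g$ with respect to
the compact form.

\begin{de}
A \emph{spherical unitary representation} of $Y$ is a module $V$ with a positive
definite Hermitian form and a cyclic vector $v$, subject to the following
conditions. Every $a\in Y$ has an adjoint $a^\dagger:V\to V$, this adjoint
commutes with the action of $Y$, and $a^\dagger v=\rho(a)v$.
\end{de}

The model is a unitary representation of $G$ with a vector fixed by a maximal
compact subgroup, acted on by the holomorphic copy of $U(\g)$. The functional
$T(a)=(av,v)$ satisfies $(av,bv)=T(a\rho(b))$ and
\begin{equation}\label{trace}
T(ab)=T(b\rho^2(a)),\qquad T(a\rho(a))\ge0 .
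\end{equation}
A linear functional with the properties (\ref{trace}) is called a \emph{positive
trace}. It satisfies $T(\rho(a))=\overline{T(a)}$. By the Cauchy--Schwarz
inequality,
\[
J_T=\{a:\ T(a\rho(a))=0\}=\{a:\ T(aY)=0\}
\]
is a $\rho$-stable two-sided ideal, and $T(1)>0$ unless $T=0$. The module
$Y/J_T$ with $v=1$ is spherical unitary, $a^\dagger$ being the right
multiplication by $\rho(a)$. So the two notions are equivalent.

\begin{de}
A positive trace $T$ is of \emph{finite type} if, for some $m$ and some scalar
series $R_i$, the solutions $P_i$ of (\ref{HP}) are polynomials modulo $J_T$.
\end{de}

This is the ansatz at the end of \cite[Section 3]{GKLO}. It plays the part of
the existence of an infinitesimal character, which is needed to exclude
continuous averages of traces.

\section{Construction of the unitary representations}

A \emph{parameter} is a collection $R$ of monic polynomials satisfying
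(\ref{deg}) for some $m\in\ZZ_{\ge0}^I$; this $m$ is unique. The parameter is
Hermitian if all $R_i$ are. Let $\bI=\bigsqcup_i\bI_i$ with $|\bI_i|=m_i$. An
index $k\in\bI_i$ is said to have colour $i$, and we write $d_k=d_i$, $m_k=m_i$,
and so on. Introduce variables $x_k$, $k\in\bI$, and put
\[
P_i(u)=\prod_{k\in\bI_i}(u-x_k),\qquad W=\prod_i\mathfrak{S}_{m_i},\qquad
\La=\CC[x]^W .
\]
Let $\beta_k$ be the shift $x_k\mapsto x_k+2d_k$. The representation $\Phi_R$ is
given by (\ref{HP}) and
\begin{equation}\label{gklo}
\begin{aligned}
\Phi_R(e_i(p))&=d_i^{-1/2}\sum_{k\in\bI_i}
\frac{\big(p\prod_{j>i}Q_{ij}[P]\big)(x_k-d_i)}{P_i'(x_k)}\,\beta_k^{-1},\\
\Phi_R(f_i(p))&=-d_i^{-1/2}\sum_{k\in\bI_i}
\frac{\big(pR_i\prod_{j<i}Q_{ij}[P]\big)(x_k+d_i)}{P_i'(x_k)}\,\beta_k .
\end{aligned}
\end{equation}
That these operators satisfy the relations of $Y$ is \cite[Theorem 3.1]{GKLO}
for $\mu=0$, with $x_k=\gamma_{i,k}+d_i$; for general $\mu$ see
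\cite[Appendix B]{BFN} and \cite{NW}. We call $\Phi_R$ \emph{unitarizable} if
the algebra of difference operators $\Phi_R(Y)$ has a faithful spherical unitary
representation, that is, if $\ker\Phi_R=J_T$ for a positive trace $T$.

Let $R$ be Hermitian. Let $\cL$ be the following multiset of affine forms
$\ell$, each supplied with a step $d_\ell$:
\begin{itemize}
\item $\ell=x_k-\nu$ and $d_\ell=d_i$, where $k\in\bI_i$ and $\nu$ is a root of
$R_i$;
\item $\ell=x_k-x_l$ and $d_\ell=\min(d_i,d_j)$, where $k\in\bI_i$, $l\in\bI_j$,
and $i>j$ are adjacent.
\end{itemize}
Let $\cL^0$ be obtained by omitting the forms $x_k-\nu$ with $|\re\nu|\ge d_k$,
and let $2o_i$ be the number of roots of $R_i$ with $|\re\nu|\ge d_i$. Put
\[
w^0(x)=\prod_i\prod_{\substack{k,l\in\bI_i\\ k\ne l}}
\sin\frac{\pi(x_k-x_l)}{2d_i}\ \Big/\prod_{\ell\in\cL^0}\cos\frac{\pi\ell}{2d_\ell}.
\]
Define $c_i\in(-1,1]$ by $e^{\pi\imath c_i}=(-1)^{\mu_i+o_i}\eta_i^{-1}$. Write
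$z_k^s=e^{\pi\imath sx_k/d_k}$ and $z^c=\prod_kz_k^{c_k}$. We call
$\lambda\in\ZZ^{\bI}$ \emph{admissible} if for every nonempty $K\subset\bI$,
with $K_i=K\cap\bI_i$,
\begin{equation}\label{adm}
2\,\Big|\sum_{k\in K}\frac{c_k+\lambda_k}{d_k}\Big|<
\sum_i\frac{|K_i|}{d_i}\Big(\mu_i-2o_i+\sum_j|K_j|\,a_{ji}\Big).
\end{equation}
Let $\cC_R$ be the cone of $W$-invariant Laurent polynomials $\theta(z)$ which
have only admissible exponents and are nonnegative on $(\RR^\times)^{\bI}$. For
$\theta\in\cC_R$ set
\begin{equation}\label{TR}
T_{R,\theta}(a)=\int_{(\imath\RR)^{\bI}}\Phi_R(a)_{\rm ct}\;w,\qquad
w=z^c\,\theta(z)\,w^0 .
\end{equation}
Here ct denotes the coefficient of the trivial shift. Integrals over vertical
contours are taken with respect to the Lebesgue measure.

\begin{te}\label{main}
Let $Y=Y(\g)$ and $\eta_i=1$.

(i) The representation $\Phi_R$ is unitarizable if and only if
\begin{equation}\label{strip}
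R\text{ is Hermitian, and }|\re\nu|<d_i\text{ for every root }\nu\text{ of every }R_i.
\end{equation}
In this case $T_R=T_{R,1}$ is, up to a nonnegative factor, the only positive
trace vanishing on $\ker\Phi_R$.

(ii) Every nonzero positive trace of finite type is a positive multiple of $T_R$
for exactly one parameter $R$ satisfying (\ref{strip}).

(iii) Assume (\ref{strip}). The completion of $V=\Phi_R(Y)$ is the $L^2$-space
(\ref{hilb}). It is irreducible: a bounded self-adjoint operator $C$ with
$(Cav_1,v_2)=(Cv_1,a^\dagger v_2)$ for all $a\in Y$, $v_1,v_2\in V$ is a scalar.
The operators $\xi-\xi^\dagger$, $\xi\in\g$, integrate to a unitary
representation of the simply connected complex group $G$.
\end{te}

For example, for $\g=\mathfrak{sl}(2)$ and $m=1$, condition (\ref{strip})
describes the spherical principal and complementary series of $SL(2,\CC)$. The
trivial representation has $m=0$.

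\begin{te}\label{general}
Let $\mu$ and $\eta$ be arbitrary.

(i) For a Hermitian parameter $R$ and $0\ne\theta\in\cC_R$, formula (\ref{TR})
defines a positive trace $T$ with $J_T=\ker\Phi_R$.

(ii) Every positive trace of finite type is, in exactly one way, a finite sum
$\sum_RT_{R,\theta_R}$ over Hermitian parameters, with $\theta_R\in\cC_R$.

(iii) The representation $\Phi_R$ is unitarizable if and only if $R$ is
Hermitian and some $\lambda\in2\ZZ^{\bI}$ is admissible.
\end{te}

We prove part (i) now, and then deduce everything else from part (ii). The proof
of part (ii) occupies Sections 4 and 5.

The following form of the density of polynomials is used throughout. Put
$x^2=\sum_kx_k^2$, and for $b\ge0$ let
\[
\Sigma=\{x:\ |\re x_k|\le b\text{ for all }k\},\qquad
X=\{x\in\Sigma:\ -\bar x\in Wx\}/W .
\]
A complex measure $\omega$ is \emph{exponentially decaying} if
$\int e^{\epsilon|x|}d|\omega|<\infty$ for some $\epsilon>0$.

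\begin{lem}\label{dense}
Let $W$ be any group of permutations of the variables. An exponentially decaying
measure on $\Sigma$ which annihilates $\La$ also annihilates $\La e^{sx^2}$ for
all $s>0$. An exponentially decaying measure on $X$ which annihilates $\La$ is
zero. In particular, $\La$ is dense in $L^2$ of every positive exponentially
decaying measure on $X$.
\end{lem}

\begin{proof}
We may average the measure over $W$. Its Laplace transform
$\int e^{\xi\cdot x}d\omega$ is holomorphic in a tube around the real $\xi$ and
has zero Taylor series, so it vanishes. The function $e^{sx^2}$ is a Gaussian
integral of $e^{\xi\cdot x}$ over real $\xi$, which gives the first assertion.
On $X$ we have $p^*=\bar p$ for $p\in\La$. So the functions $\La e^{sx^2}$ span
a dense subspace of $C_0(X)$, by the Stone--Weierstrass theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}(i)]
For later use, we assume in Steps 1--5 only that $\theta\ne0$ is $W$-invariant
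and has admissible exponents.

\emph{Step 1: the coefficients.} For $n\in\ZZ^{\bI}$ let $\hat n=(d_kn_k)$, and
let $\beta^{n/2}$ be the shift of $x$ by $\hat n$. Define integers $r_\ell(n)$
by $\ell(x+\hat n)=\ell(x)+r_\ell(n)d_\ell$, and put
\[
[\ell]_r=\prod_{s=1}^r\big(\ell+(r+1-2s)d_\ell\big),\qquad
\Pi_n=\prod_{\ell\in\cL:\ r_\ell(n)>0}[\ell]_{r_\ell(n)} .
\]
For the basis vector $\be_k$ of colour $i$ we have
\[
\Pi_{\be_k}=\Big(R_i\prod_{j<i}Q_{ij}\Big)(x_k),\qquad
\Pi_{-\be_k}=(-1)^{\deg\Pi_{-\be_k}}\prod_{j>i}Q_{ij}(x_k),
\]
and the two degrees add up to $2m_i+\mu_i$. Define rational functions $a_n$ by
\[
\Phi_R(a)=\sum_n\beta^{n/2}\,a_n\Pi_n\,\beta^{n/2}.
\]
We claim that $a_n$ has at most simple poles, and only on the hyperplanes
\begin{equation}\label{poles}
x_k-x_l\in d_k(n_k-n_l+2\ZZ),\qquad k\ne l\text{ of the same colour}.
\end{equation}

The coefficient of $\beta^n$ in $\beta^{n/2}\Pi_n\beta^{n/2}$ is the product of
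the forms $\ell+(2s-1)d_\ell$ with $0<s\le r_\ell(n)$. Since
$(0,r+r']\subset(0,r]\cup(r,r+r']$, the product of these operators for $n$ and
$n'$ is a polynomial multiple of the operator for $n+n'$. So poles of $a_n$ can
come only from the denominators $P_i'(x_k)$, and they lie on (\ref{poles}).

To bound their order we use a residue argument as in \cite{GKV}, \cite{K}. Write
$\Phi_R(a)=\sum A_n\beta^n$. The operators (\ref{gklo}) preserve $\La$. Take a
very general point $x^0$ of a hyperplane $x_k-x_l=2d_kj$, and restrict all
functions to a transversal line through it. At most one other point
$x^0+2\hat n'$ lies in the $W$-orbit of $x^0+2\hat n$. Apply $\Phi_R(a)$ to
elements of $\La$ vanishing to high order at the other orbits that occur. If
there is no such $n'$, this shows that $A_n$ is regular. If there is one, then
$x^0+2\hat n$ has trivial stabilizer, and elements of $\La$ have arbitrary jets
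there. Using the jets of $1$ and of $x_k$, we find that $A_n+A_{n'}$ and
$(x_k+2d_kn_k)A_n+(x_l+2d_kn'_l)A_{n'}$ are regular. So the pole of $A_n$ is
simple.

\emph{Step 2: the conjugation.} We claim that
\begin{equation}\label{eps}
\rho(a)_{-n}=\varepsilon(n)\,a_n^*,\qquad
\varepsilon(n)=(-1)^{\deg\Pi_n}\prod_k\big((-1)^{m_k-1}\eta_k^{-1}\big)^{n_k}.
\end{equation}
Since $R$ is Hermitian, $\Pi_n^*=(-1)^{\deg\Pi_n}\Pi_n$. The function
$\Xi=\prod_\ell(2d_\ell)^{\ell/2d_\ell}\,\Gamma(\frac12+\frac{\ell}{2d_\ell})$
satisfies $\Xi(x+\hat n)/\Xi(x-\hat n)=\Pi_n/\Pi_{-n}$. So the rule (\ref{eps})
is the composite of three automorphisms of the algebra of difference operators:
the map $A\beta^n\mapsto A^*\beta^{-n}$, the conjugation
$B\mapsto\Xi^{-1}B\,\Xi$, and a rescaling of the $\beta_k$. On the generators
(\ref{gklo}) it agrees with (\ref{rho}), by the formulas for $\Pi_{\pm\be_k}$.

\emph{Step 3: the decay.} Put $s=\im x$ and
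\[
\kappa(s)=\sum_{\ell\in\cL^0}\frac{|\ell(s)-\ell(0)|}{d_\ell}
-\sum_i\sum_{k,l\in\bI_i}\frac{|s_k-s_l|}{d_i}.
\]
For bounded $\re x$, away from the poles, $z^{c+\lambda}w^0$ is bounded by a
multiple of $\exp(-\frac\pi2\kappa(s)-\pi\sum_k(c_k+\lambda_k)s_k/d_k)$. For
adjacent $i,j$ we have $1/\min(d_i,d_j)=-a_{ji}/d_i$. Together with (\ref{deg}),
this shows that the value of $\kappa$ on the indicator vector $1_K$ is the right
side of (\ref{adm}). The level sets of $s$ express it as a positive combination
of vectors $\pm1_K$, and all $|s_k|$ and $|s_k-s_l|$ are additive on this
combination. Hence the bound decays exponentially for admissible $\lambda$.

\emph{Step 4: the trace and its sign.} For $r\in\ZZ$ the reflection formula gives
\begin{equation}\label{gamma}
\frac{[\ell]_{|r|}}{\cos\frac\pi2(\ell/d_\ell-r)}=
(-1)^{\max(-r,0)}\frac{(2d_\ell)^{|r|}}{\pi}\,
\Gamma\Big(\frac{1+|r|}2+\frac{\ell}{2d_\ell}\Big)
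\Gamma\Big(\frac{1+|r|}2-\frac{\ell}{2d_\ell}\Big).
\end{equation}
Consider $a_nb_{-n}\Pi_n\Pi_{-n}\,w(x-\hat n)$ for $\re x$ on the segment from
$0$ to $\hat n$. The double zeros of the product of sines cancel the poles of
$a_nb_{-n}$. For $\ell\in\cL^0$ we have $|\re\ell|<(1+|r_\ell(n)|)d_\ell$, so
(\ref{gamma}) is regular. The function is therefore holomorphic, and it decays
exponentially by Step 3. So (\ref{TR}) converges, and a shift of the contour
gives, for $T=T_{R,\theta}$,
\[
T(ab)=\sum_n\int_{(\imath\RR)^{\bI}}a_nb_{-n}\Pi_n\Pi_{-n}\,w(x-\hat n).
\]
The shift $\beta_k$ multiplies $w$ by $t_k^{-1}$. Hence $T(ab)=T(b\rho^2(a))$.
By (\ref{eps}),
\begin{equation}\label{form}
T(a\rho(b))=\sum_n\int_{(\imath\RR)^{\bI}}a_n\overline{b_n}\,w_n,\qquad
w_n=\varepsilon(n)\,\Pi_n\Pi_{-n}\,w(x-\hat n).
\end{equation}
On $(\imath\RR)^{\bI}$ the Gamma factors of $w_n$ come in complex conjugate
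pairs. The remaining phases are the following.
\begin{itemize}
\item The sines give $\prod_k(-1)^{(m_k-1)n_k}$.
\item The signs in (\ref{gamma}), together with $(-1)^{\deg\Pi_n}$, give
$\prod_{\ell\in\cL^0}(-1)^{r_\ell(n)}=\prod_k(-1)^{\mu_kn_k}$.
\item The forms outside $\cL^0$, paired by $\nu\leftrightarrow-\bar\nu$, give
$\prod_k(-1)^{o_kn_k}$.
\item The factor $z^c$ gives $\prod_ke^{-\pi\imath c_kn_k}$.
\end{itemize}
These cancel against the rest of $\varepsilon(n)$. Thus $w_n$ is the product of
$\theta\big(((-1)^{n_k}z_k)_k\big)$ and an almost everywhere positive function.
As $z$ runs over the positive orthant, \emph{all $w_n$ are nonnegative if and
only if $\theta\ge0$ on $(\RR^\times)^{\bI}$}. With (\ref{form}), this proves
(i).

\emph{Step 5: the completion.} We show that for every nonzero $g\in\La$ the
collections $(a_n)$ coming from $g\,\Phi_R(Y)$ are dense in
\begin{equation}\label{hilb}
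\Big(\bigoplus_{n\in\ZZ^{\bI}}L^2\big((\imath\RR)^{\bI},|w_n|\big)\Big)^W .
\end{equation}
If the left $\CC(x)$-span of $\Phi_R(Y)$ contains $\beta^n$, then it contains
$\beta^{n\pm\be_k}$, by interpolation in $p$ in (\ref{gklo}). So for each $n$
there is an $a$ with $a_n\neq0$. Left and right multiplication by
$\phi,\phi'\in\La$ multiply $a_n$ by $\phi(x-\hat n)\phi'(x+\hat n)$. Let $W_n$
be the stabilizer of $n$. The map $x\mapsto(W(x-\hat n),W(x+\hat n))$ on
$\CC^{\bI}/W_n$ is finite and birational onto its image, and different orbits
$Wn$ have different images. We can therefore kill the components outside $Wn$
and still obtain, in place of $a_n$, all multiples of one nonzero function by
$\CC[x]^{W_n}$. Now apply Lemma \ref{dense}.
\end{proof}

An element of (\ref{hilb}) is a function of the point
$x-\hat n\in\prod_k(d_k\ZZ+\imath\RR)$. The Yangian acts on the functions
$a_n\Pi_n$ by the original formulas (\ref{gklo}) in the variable $x-\hat n$,
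with $x+\hat n$ kept fixed.

\begin{proof}[Proof of Theorem \ref{general}(iii) and of Theorem \ref{main}]
We begin with a remark. Suppose that the series $P_i$ attached to $(m,R)$ act by
polynomials in a representation $\Phi_{R'}$. They differ by scalar series $S_i$
from the generic polynomials used to define $\Phi_{R'}$. Hence
\begin{equation}\label{RS}
\text{the }S_i\text{ are monic polynomials, and }R_i'=R_i/D_i[S].
\end{equation}

Let $J_T=\ker\Phi_R$. Then $T$ is of finite type. By Theorem
\ref{general}(i),(ii), $J_T$ is a finite intersection of ideals $\ker\Phi_{R'}$,
with $R'$ Hermitian, $\cC_{R'}\ne0$, and $R'$ of the form (\ref{RS}). If
$S\ne1$, then $\ker\Phi_{R'}$ contains a nonzero element of $\La$. Since $\La$
is a domain and acts faithfully in $\Phi_R$, the parameter $R'=R$ must occur. So
$\Phi_R$ is unitarizable if and only if $R$ is Hermitian and $\cC_R\ne0$. The
Newton polytope of a nonzero element of $\cC_R$ has even vertices. Conversely,
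the sum over the $W$-orbit of an even admissible monomial lies in $\cC_R$. This
proves Theorem \ref{general}(iii).

Now let $\mu=0$ and $\eta_i=1$. If $m_i=0$, then $R_i=1$ by (\ref{deg}). For
$K=\{k\}$, condition (\ref{adm}) reads $|c_k+\lambda_k|<1-o_k$. So an admissible
$\lambda$ can exist only if all $o_i=0$, and then $c=0$ and $\lambda=0$. In that
case $\lambda=0$ is admissible, because the matrix $(b_{ij})$ is positive
definite. Thus $\cC_R=\RR_{\ge0}$ under (\ref{strip}), and $\cC_R=0$ otherwise.
By Lemma \ref{extreme}(ii), at most one parameter of the form (\ref{RS})
satisfies (\ref{strip}). This gives parts (i) and (ii) of Theorem \ref{main}.

The completion was found in Step 5. For an operator $C$ as in (iii) we may
assume $C\ge1$. Then $(Cv_1,v_2)$ is a second spherical unitary structure on
$V$, so $C$ is a scalar by (i).

Finally, $\xi-\xi^\dagger$ is the skew-symmetric operator
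$a\mapsto\xi a-a\rho(\xi)$. On the compact form $\mathfrak k=\g^\rho$ this is
the adjoint action, which is locally finite on $Y(\g)$. It integrates to a
unitary action on $V$ of the maximal compact subgroup, compatible with the
action of $\g$. A real combination of coroots multiplies $a_n$ by an affine
function of $x$, so all vectors of $V$ are analytic for it by Step 3. Every
element of $\imath\mathfrak k$ is conjugate to such a combination under the
compact group. So $V$ is a dense invariant domain of analytic vectors for each
element of a real basis of $\g$. By \cite[Theorem 1]{FSSS}, a skew-symmetric
representation with this property integrates to a unitary representation of the
simply connected group.
\end{proof}

\section{Positive traces and measures on the Cartan spectrum}

In this section we prove Theorem \ref{general}(ii), using Lemma \ref{vertex}
below, which is proved in Section 5. Let $T\ne0$ be a positive trace of finite
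type. We work in $Y/J_T$, where the $P_i$ are polynomials.

For a monic series $A$ put $A^\vee(u)=(-1)^{\deg A}\rho(A)(-u)$. Since
$H_i^\vee=H_i$, the ratio $P_i^\vee/P_i$ is a scalar series. It equals
$p_i^\vee/p_i$, where $p_i=T(P_i)/T(1)$. Replacing $P_i$ by $p_i^\vee P_i$, and
changing $m$ and $R$ accordingly, we may assume that $P^\vee=P$ and $R^\vee=R$.
The coefficients of the $P_i$ then define a homomorphism $\La\to Y/J_T$ which
takes $*$ to $\rho$. Let $\tau$ be the restriction of $T$ to $\La$. It is
\emph{positive}, that is, $\tau(\phi\phi^*)\ge0$. We extend $\tau$ to $\CC[x]$
by averaging over $W$.

Fix a colour $i$, and write $P,H,e,f,d,t,\eta$ without the index. Let $\hL$ be
the polynomial ring in $y$, the coefficients of a monic polynomial $\hP$ of
degree $m_i-1$, and the coefficients of the $P_j$ with $j\ne i$. (If $m_i=0$,
put $\hL=0$.) We regard its elements as functions of $y$ and the roots, so that
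$*$ is defined on $\hL$. There are two surjective homomorphisms $\La[u]\to\hL$,
\[
G\mapsto G^\pm,\qquad u^\pm=y,\qquad P^\pm(v)=(v-y\mp d)\hP(v).
\]
The ring $\hL$ is generated by $\La^+$ and $\La^-$. Its defining relations, in
terms of these two copies of $\La$ and of $y$, are $P_j^+=P_j^-$ for $j\neq i$ and
$(v-y+d)P^+(v)=(v-y-d)P^-(v)$. So by (\ref{Pe}) the maps $e$ and $f$ extend from
$\CC[y]$ to $\hL$ in such a way that, for $\phi,\psi\in\La$,
\[
\phi\,e(q)\,\psi=e(\phi^+\psi^-q),\qquad \phi\,f(q)\,\psi=f(\phi^-\psi^+q),
\qquad \rho(e(q))=-\eta f(q^*).
\]
By (\ref{trace}), $T(e(q)f(q'))$ depends only on $qq'$. Hence
$\sigma(q)=-\eta\,T(e(q)f(1))$ is a positive functional on $\hL$, and
$\sigma(qq^*)$ is the squared norm of $e(q)$. Applying $T$ to
$\phi\,[e(p),f(1)]$ and using (\ref{ef}), we obtain the basic identity
\begin{equation}\label{M}
\sigma(tG^--G^+)=2\eta\,\tau\big(\Res\,G(u)H(u)\big),\qquad G\in\La[u].
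\end{equation}

Write $H=N/P(u+d)P(u-d)$, where $N=R_iQ_i[P]$. For $G=\phi u^rP(u+d)P(u-d)$ the
left side of (\ref{M}) vanishes. So $N$ is a polynomial modulo $J_T$. Since
$R_i\,\tau(Q_i[P])=\tau(N)$, the series $R_i$ is rational. Next we take for $G$
the multiples of $P(u+d)$ or of $P(u-d)$. This gives, for $q\in\hL$,
\begin{equation}\label{K}
\begin{aligned}
t\,\sigma\big(\hP(y+d)q\big)&=\frac\eta d\,
\tau\Big(\sum_{k\in\bI_i}\frac{(Nq)(x_k+d;\hat x_k)}{P'(x_k)}\Big),\\
\sigma\big(\hP(y-d)q\big)&=\frac\eta d\,
\tau\Big(\sum_{k\in\bI_i}\frac{(Nq)(x_k-d;\hat x_k)}{P'(x_k)}\Big).
\end{aligned}
\end{equation}
Here the first argument is the value of $y$, and $\hat x_k$ means that
$\hP(v)=P(v)/(v-x_k)$. Computing $\sigma(\hP(y+d)\hP(y-d)q)$ in both ways, we get
\begin{equation}\label{AB}
\tau\big((N(x_k)p)(x+d\be_k)\big)=t\,\tau\big((N(x_k)p)(x-d\be_k)\big),
\qquad p\in\CC[x],\ k\in\bI_i .
\end{equation}

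\begin{lem}\label{growth}
For some $b$, the functional $\tau$ is given by an exponentially decaying complex
measure $\omega$ on $\Sigma$.
\end{lem}

\begin{proof}
Put $\tau_v(p)=\tau(p(\,\cdot+v))$. Let $N_k$ be $Q_i[P](x_k)$ times the
numerator of $R_i(x_k)$, where $i$ is the colour of $k$. By (\ref{AB}),
$\tau_{v+2d_k\be_k}-t_k\tau_v$ annihilates the multiples of
$N_k(x-v-d_k\be_k)$.

For a nonempty $K\subset\bI$ put $v_K=12\cdot1_K$ and
$t_K=\prod_{k\in K}t_k^{6/d_k}$. Given an ordering $o$ of $K$, go from $0$ to
$v_K$ by moving the coordinates one after another, in steps of length $2d_k$.
Then $\tau_{v_K}-t_K\tau$ annihilates the multiples of the product of the
polynomials $N_k(x-v)$, taken over the midpoints $v$ of the steps. Write this
product as $N'_oN''_o$, where $N_o'$ collects the linear factors involving two
indices from $K$.

The $N'_o$ have no common zero. Indeed, given $x$, order $K$ by increasing
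$\re x_k$. At the midpoint $v$ of a step in the direction $k$, the real parts of
$(x-v)_k$ and $(x-v)_l$ then differ by at least $d_k$ for all other $l\in K$,
while the shifts in $N_k$ are smaller than $d_k$. By the Nullstellensatz,
$\tau_{v_K}-t_K\tau$ annihilates the multiples of $N_K=\prod_oN''_o$. (A similar
ordering argument is used in \cite{W}.) The factors of $N_K$ have the form
$x_k+\mathrm{const}$ or $x_k-x_l+\mathrm{const}$, with $k\in K$ and $l\notin K$.

Compose $\tau$ with the product over all $K$ of the operators
$p\mapsto p(\,\cdot+v_K)-t_Kp$. For each $K$, the resulting functional
annihilates the multiples of a product of translates of $N_K$. The leading forms
of the $N_K$ have no common zero $x\ne0$: take for $K$ the set of indices at
which $x$ has a given nonzero value. So this functional vanishes on an ideal of
finite codimension. For the formal series $\hat\tau(\xi)=\tau(e^{\xi\cdot x})$
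this means that
\[
\hat\tau(\xi)\prod_K\big(e^{\xi\cdot v_K}-t_K\big)
\]
is an exponential polynomial. It is divisible by the forms $\xi\cdot v_K$ with
$t_K=1$, and the quotient is entire of exponential type. Since $|t_K|=1$, it
follows that $\hat\tau$ is holomorphic, and of at most exponential growth, in a
tube around the real $\xi$.

For large $b$ the function $\hat\tau/\prod_k2\cosh(b\xi_k)$ decays exponentially
in a thinner tube. It is therefore the Laplace transform of an exponentially
decaying density on $(\imath\RR)^{\bI}$. Take for $\omega$ the sum of the
translates of this density by the vectors $(\pm b,\dots,\pm b)$.
\end{proof}

\begin{lem}\label{measure}
On $\La$, the functional $\tau$ is given by a positive exponentially decaying
measure $\varpi$ on $X$.
\end{lem}

\begin{proof}
Let $B$ be the closure of $\CC+\sum_{s>0}\La e^{sx^2}$ in the supremum norm on
$\Sigma$. It is a commutative Banach algebra with involution $*$. Majorize
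$|\omega|$ by an exponentially decaying measure invariant under $W$ and
$x\mapsto-\bar x$. By Lemma \ref{dense}, elements of $B$ are limits of elements
of $\La$ in $L^2$ of this measure. So $\omega$ is a positive functional on $B$.
By the Bochner--Raikov theorem, it is an integral of Hermitian characters of $B$
with respect to a positive measure.

Let $\chi$ be a character. If $\chi(e^{x^2})=0$, then $\chi$ vanishes on all
$\La e^{sx^2}$. Otherwise $p\mapsto\chi(pe^{x^2})/\chi(e^{x^2})$ is a character
of $\La$, that is, the evaluation at a point $x^0\in\CC^{\bI}$. Let $h$ be a
$W$-invariant entire function with $|h|\le Ce^{C|x|^2}$. For large $s$, its
Taylor polynomials multiplied by $e^{sx^2}$ converge uniformly on $\Sigma$. Hence
$\chi(he^{sx^2})=h(x^0)\chi(e^{sx^2})$. Taking $h=e^{s'x^2}$ shows that $\chi$ is
the evaluation at $x^0$. Taking $h=\sum_ke^{jx_k}$, $j\in\ZZ$, for which $s=1$
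suffices, gives $|h(x^0)|\le Ce^{b|j|}$. So $x^0\in\Sigma$. If $\chi$ is
Hermitian, then $x^0\in X$.

We obtain a positive measure $\varpi$ on $X$ which agrees with $\omega$ on all
$\La e^{sx^2}$. On $X$ we have $C-x^2\ge|x|^2$ for a suitable $C$. Fatou's lemma,
as $s\to0$, gives
$\int|x|^{2j}d\varpi\le\omega((C-x^2)^j)\le C_1^{j+1}(2j)!$. Thus $\varpi$ decays
exponentially, and we may put $s=0$.
\end{proof}

We now state the result for one vertex. Put $z=e^{\pi\imath x/d}$. A
\emph{weight} is a function $v(x)$ which is the product of a real power of $z$
and a rational function of $z$, satisfies $v(x+2d)=t^{-1}v(x)$, and tends to zero
as $x\to\pm\imath\infty$.

\begin{lem}\label{vertex}
Suppose that there is only one colour, and that $H=N/P(u+d)P(u-d)$ for a monic
scalar Laurent series $N$. Let $\tau$ and $\sigma$ be positive functionals on
$\La$ and $\hL$ satisfying (\ref{M}). Then $\tau$ is a finite sum of functionals
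\[
\tau_w(\phi)=\int_{(\imath\RR)^n}\phi\big|_{P=SP_0}\;w,\qquad
P_0(u)=\prod_{k=1}^n(u-x_k),
\]
indexed by distinct Hermitian polynomials $S$, with the following properties.

(a) $N_0=N/S(u+d)S(u-d)$ is a polynomial.

(b) The function $w$ is a symmetric finite sum of products
$v_1(x_1)\cdots v_n(x_n)$ of weights. It is regular and nonnegative on
$(\imath\RR)^n$.

(c) With $\nu$ running over the roots of $N_0$ in the strip $|\re u|<d$, the
function
\[
w\,\prod_{k,\nu}\cos\frac{\pi(x_k-\nu)}{2d}\Big/\prod_{k\ne l}\sin\frac{\pi(x_k-x_l)}{2d}
\]
is entire.
\end{lem}

For a collection $S=(S_i)$ of monic polynomials, let $Z_S\subset\mathrm{Spec}\,\La$
be the set where each $S_i$ divides $P_i$. The roots of the quotients $P_i/S_i$
are called the \emph{free} variables on $Z_S$. Put $R^S_i=R_i/D_i[S]$.

\begin{lem}\label{global}
The measure $\varpi$ is a finite sum of positive measures $\varpi_S$. Here $S$
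is Hermitian, $R^S$ is a Hermitian parameter, and $\varpi_S$ is concentrated on
the points of $Z_S$ with imaginary free variables. Its density is the function
$z^c\theta_Sw^0$ attached to $R^S$, where $\theta_S$ is an invariant Laurent
polynomial with admissible exponents.
\end{lem}

\begin{proof}
Fix $i$. Let $\La'\subset\La$ be the subring generated by the other colours, and
let $\varpi'$ be the corresponding marginal of $\varpi$. By the Cauchy--Schwarz
inequality and Lemma \ref{dense}, for each $a\in Y$ there is a unique function
$\EE'(a)\in L^2(\varpi')$ with $T(a\phi)=\int\EE'(a)\phi\,d\varpi'$ for all
$\phi\in\La'$. The same lemma shows that $\EE'$ is $\La'$-linear and that
$\EE'(a\rho(a))\ge0$ almost everywhere. Use the value of $\EE'$ at a point
$\zeta$, in place of $T$, to define $\tau_\zeta$ and $\sigma_\zeta$. Only
countably many conditions are involved. So for almost every $\zeta$ these
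functionals satisfy the hypotheses of Lemma \ref{vertex}, with $N=R_iQ_i[P]$
evaluated at $\zeta$. By Lemma \ref{dense} again, the measure given by Lemma
\ref{vertex} is the conditional distribution of $P_i$ given the other colours.

Thus almost surely $P_i=S_iP_{i,0}$ for every $i$. The roots of $P_{i,0}$ have a
conditional density. So almost surely they are not congruent modulo $\ZZ$ to any
root of a $P_j$ with $j\ne i$, nor to any zero or pole of any $R_j$. By (a), the
product $R_i^S\,Q_i[P_0]$ is a polynomial. The zeros of its second factor cannot
cancel poles of the first, so $R_i^S$ is a polynomial. By Lemma
\ref{extreme}(i), only finitely many $S$ occur. Moreover, $S_i$ consists exactly
of those roots of $P_i$ which are congruent to zeros of the $R_j$, so it depends
on $P_i$ alone. Let $\varpi_S$ be the part of $\varpi$ with a given $S$.

Under $\varpi_S$, the free variables of each colour have a density
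conditionally on all the other colours, and hence conditionally on the preceding
ones. So $\varpi_S$ has a joint density $w_S$. All roots of $Q_i[P_0]$ lie in the
strip $|\re u|<d_i$. Their cosines in (c) multiply, up to a constant, to the
cosines of the forms $x_k-x_l$ in $w^0$. For $d_i=rd_j$ this is the identity
\[
\prod_{s=1}^r\cos\frac{\pi(x+(r+1-2s)d_j)}{2rd_j}=2^{1-r}\cos\frac{\pi x}{2d_j}.
\]
By (b) and (c), for almost all values of the other variables, the function
$\theta_S=w_S/z^cw^0$ coincides almost everywhere with a Laurent polynomial in
the $z_k$ of colour $i$. Its degree is bounded uniformly, because weights tend to
zero at infinity. By interpolation, $\theta_S$ coincides almost everywhere with a
Laurent polynomial in all the variables.

Finally, $w_S$ is integrable along almost every line $x+\imath s1_K$, $s\in\RR$.
On such a line $|w^0|$ is asymptotic, as $s\to\pm\infty$, to nonzero multiples of
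$e^{-\pi\kappa(1_K)|s|/2}$. The extreme terms of $\theta_S$ do not cancel for
general $x$. This gives (\ref{adm}) for all exponents of $\theta_S$.
\end{proof}

It remains to recover $T$ from its measure.

\begin{proof}[Proof of Theorem \ref{general}(ii)]
Choose $S$ with $\varpi_S\ne0$ for which $Z_S$ is maximal. Let $\fp\subset\La$ be
the ideal of $Z_S$. Choose $g=g^*\in\La\setminus\fp$ vanishing on all the other
$Z_{S'}$ that occur. Then $g\fp\subset J_T$. Write $\Phi=\Phi_{R^S}$, and let
$T_S$ be the functional (\ref{TR}) for $R^S$ and $\theta_S$. The series $P_i$ acts
in $\Phi$ by $S_iP_{i,0}$, so $\La$ acts by restriction to $Z_S$. We claim that
\begin{equation}\label{agree}
T(ga)=T_S(ga),\qquad a\in Y .
\end{equation}

Put $\mathcal Y=Y/(J_T\cap\ker\Phi)$. For a colour $i$, the ideal $\fq\subset\hL$
of the locus where $S_i$ divides $\hP$ and $S_j$ divides $P_j$, $j\ne i$, is
generated by $\fp^+$ and $\fp^-$. So $\Phi(e_i(q))=0$ for $q\in\fq$. The squared
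norm $\sigma(g^+g^-qq^*)$ of $g\,e_i(q)$ also vanishes. Hence $g\,e_i(\fq)=0$ in
$\mathcal Y$, and likewise $g\,f_i(\fq)=0$.

Let $\KK$ be the field of rational functions of the free variables, and consider
the right $\mathcal Y$-module $M=\KK\otimes_\La\mathcal Y$. Let $M_n$ be the
subspace on which $\La$ acts from the right through the point of $Z_S$ with free
variables $x+2\hat n$. These characters are distinct, and $g$ is invertible on
each $M_n$. So for $v\in M_n$ the map $p\mapsto v\,e_i(p)$ annihilates the
multiples of the polynomial whose roots are $y_k=x_k+2d_kn_k-d_k$, with $k$ free
of colour $i$. Therefore
\[
v\,e_i(p)=\sum_kp(y_k)\,vE_k,\qquad v\,f_i(p)=\sum_kp(y_k+2d_k)\,vF_k
\]
for certain $\KK$-linear operators $E_k$ and $F_k$. By (\ref{Pe}) they take $M_n$
to $M_{n-\be_k}$ and $M_{n+\be_k}$. Substitute this into (\ref{ee}) and
(\ref{ef}), and separate the terms by interpolation. Relation (\ref{ee}) shows
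that the $E_k$ commute up to factors in $\KK^\times$, and likewise the $F_k$.
Relation (\ref{ef}) shows that $E_kF_l=F_lE_k$ for $k\ne l$, and that $E_kF_k$ and
$F_kE_k$ are scalars on $M_n$. Consequently $M=\bigoplus_nM_n$ and
$M_0=\KK\cdot1$.

Define $\EE(a)\in L^2(\varpi)$ by $T(a\phi)=\int\EE(a)\phi\,d\varpi$ for
$\phi\in\La$. The restriction of $\EE(a)$ to $\varpi_S$, and the function
$\Phi(a)_{\rm ct}$, give two maps of $\La$-bimodules from $\mathcal Y$ to
measurable functions of the free variables. Both extend to $M$, vanish on $M_n$
for $n\ne0$, and send $1$ to $1$. So they coincide, which proves (\ref{agree}).

By (\ref{agree}), the form (\ref{form}) of $T_S$ is nonnegative on $gY$. By the
density in Step 5 of Section 3, all $w_n$ are nonnegative. So
$\theta_S\in\cC_{R^S}$, by Step 4. Next, (\ref{agree}) and the Cauchy--Schwarz
inequality for $T$ give
\[
|T_S(ga\,\rho(b))|^2\le T_S(ga\,\rho(ga))\;T(b\rho(b)).
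\]
By the same density, $T_S(b\rho(b))\le T(b\rho(b))$. So $T-T_S$ is a positive
trace. It vanishes on $J_T$, and its measure is $\varpi-\varpi_S$. By induction
on the number of terms, $T=\sum_ST_S$.

For uniqueness, every summand of a decomposition of $T$ vanishes on $J_T$. By
(\ref{RS}) its parameter is some $R^S$. The measures belonging to different $S$
are mutually singular, and their sum is $\varpi$ by Lemma \ref{dense}. So they
are determined by $T$.
\end{proof}

\section{The case of one vertex}

Here we prove Lemma \ref{vertex}. The \emph{null ideal} of a functional $\varphi$
on a polynomial ring is the set of all $g$ such that $\varphi(gp)=0$ for every
$p$. Its zero set is the \emph{support} of $\varphi$. We need two properties of
positive functionals.

\begin{lem}\label{bessel}
Let $\varphi$ be a positive functional on $A=\La$ or $A=\hL$.

(i) The null ideal is radical, and each irreducible component of the support is
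stable under $*$.

(ii) Suppose that $A$ maps, compatibly with $*$, onto the ring of polynomials on
$(\imath\RR)^n$ invariant under a group of permutations. Let $w$ be an invariant
measurable function, and let $g=g^*\in A$ have nonzero image. Suppose that $gw$
decays exponentially and that $\varphi(gp)=\int gp\,w$ for all $p$. Then
$w\ge0$, and $\int|p|^2w\le\varphi(pp^*)$ for all $p$.
\end{lem}

\begin{proof}
(i) By the Cauchy--Schwarz inequality, $p$ is null if and only if
$\varphi(pp^*)=0$. If $p^2$ is null, then so are $(pp^*)^2$, $pp^*$ and $p$.
Suppose that a component $C$ is not stable, and let $p$ vanish on all components
except $C$. Then $pp^*$ vanishes on the whole support. So $p$ is null, a
contradiction.

(ii) We have $\int|gq|^2w\ge0$ for all $q\in A$, so $w\ge0$ by Lemma \ref{dense}.
Also $|\int p\,\overline{gq}\,w|^2\le\varphi(pp^*)\int|gq|^2w$. By Lemma
\ref{dense}, this extends to bounded invariant functions $q$. Take $q=p/g$ on a
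large compact subset of $\{g\ne0\}$, and $q=0$ elsewhere.
\end{proof}

\begin{proof}[Proof of Lemma \ref{vertex}]
After rescaling we may assume $d=1$. Let $\tau\ne0$. The consequences of
(\ref{M}) derived in Section 4 apply, so $N$ is a polynomial and (\ref{AB})
holds.

\emph{Step 1: if $\phi$ is $\tau$-null, then $\phi^+$ and $\phi^-$ are
$\sigma$-null.} Each component $C$ of the support of $\sigma$ has two closed
images $C^\pm$ in $\mathrm{Spec}\,\La[u]$. Since $C$ is stable under $*$, the
points $y+1$ and $y-1$ have the same generic multiplicity as roots of $\hP$. So
on $C^\pm$ the generic multiplicities of $u+1$ and $u-1$ as roots of $P$ differ
by $\pm1$. Hence all these images are distinct. Suppose that $\phi$ does not
vanish on one of them, and take a maximal such image, say $C^+$. There is a
$G\in\phi\La[u]$ which vanishes on all the other images but not on $C^+$.
Applying (\ref{M}) to the multiples of $G$, we find that $G^+$ is $\sigma$-null.
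This is a contradiction.

\emph{Step 2: the shape of $\tau$.} Put $\delta q(x)=q(x+1)-tq(x-1)$. This
operator is surjective on polynomials in one variable. Let $\mathcal T$ be the
finite-dimensional space of functionals annihilating all $\delta(Nq)$. By
(\ref{AB}), $\tau\in\mathcal T^{\otimes m}$.

Fix $\epsilon>0$ so small that no point of $\nu+1+2\ZZ$, with $N(\nu)=0$, has
real part in $(0,\epsilon]$. We claim that every $\varphi\in\mathcal T$ is the sum
of a finitely supported functional and a functional
$p\mapsto\int_{\re x=\epsilon}pv$, where $v$ is a weight regular on the contour.
Indeed, $\varphi\circ\delta$ is supported at the roots of $N$. Subtracting a
finitely supported functional from $\varphi$, we can move this support, by
multiples of $2$, into the strip $|\re y-\epsilon|<1$. The integral of
$\delta q\cdot v$ is proportional to the sum of the residues of $q(y)v(y-1)$ in
that strip. By partial fractions in $z$, a weight can have arbitrary principal
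parts there, except that for $t=1$ the sum of its residues must vanish. That
condition holds, because $\delta1=0$ when $t=1$.

It follows that $\tau=\sum_L\tau_L$. The sum is over finitely many affine
subspaces $L$ obtained by fixing some of the coordinates, and
\[
\tau_L(p)=\int\sum_\alpha(\partial^\alpha p)|_L\;v_\alpha .
\]
Here the derivatives are taken in the fixed coordinates, the other coordinates
run over $\re x_k=\epsilon$, and the $v_\alpha$ are sums of products of weights.
The functional $\tau_L$ annihilates a power of the ideal of $L$. Moreover,
\begin{equation}\label{pure}
\text{if }h|_L\ne0\text{ and }hg\text{ is }\tau_L\text{-null, then }g\text{ is }\tau_L\text{-null}.
\end{equation}
To see this, consider the highest derivatives of $p$ in $\tau_L(gp)$ and use
Lemma \ref{dense}. Therefore the support of any sum of this form is the union of
those $L$ for which $\tau_L\ne0$. In particular, the support of $\tau$ in
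$\mathrm{Spec}\,\La$ is a finite union of sets $Z_S$.

\emph{Step 3: one component.} Fix a component $Z_S$, with ideal $\fp$. By Lemma
\ref{bessel}(i), $S$ is Hermitian. Write $P=SP_0$ on $Z_S$, and put
$n=\deg P_0$. Choose $g\in\La\setminus\fp$ which is null for all $\tau_L$ except
those for which $L$ has image $Z_S$. Then $g\fp$ is $\tau$-null. By (\ref{pure}),
$\fp$ is $\tau_L$-null for each of the remaining $L$.

Let $x'$ and $x''$ be the varying and the fixed coordinates on such an $L$. After
multiplication by $\prod_kS(x'_k)$, the coefficients of
$\prod_l(u-x''_l)-S(u)$ lie in $\fp\,\CC[x]$. By (\ref{pure}) they are
$\tau_L$-null. So on symmetric polynomials $\tau_L$ involves no derivatives.
Multiplying $g$ by further factors, we may assume that $g=g^*$ and that $g$
cancels the poles on the imaginary axis. Then
\[
\tau(g\phi)=\int_{(\imath\RR)^n}(g\phi)|_{Z_S}\;w,\qquad\phi\in\La,
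\]
where $w\ne0$ is a symmetric sum of products of weights. By Lemma
\ref{bessel}(ii), $w$ is nonnegative and integrable, so it has no poles on the
contour. This proves (b). The same lemma shows that $\tau-\tau_w$ is positive.

Let $\fa$ be the null ideal of $\tau-\tau_w$. It contains $g$, and $\tau=\tau_w$
on $\fa$. The difference $\tau-\tau_w$ has the form described in Step 2. So the
zero set of $\fa$ is a union of sets $Z_{S'}$ with $S'$ Hermitian, none of which
contains $Z_S$. Its intersection with $Z_S$ is a finite union of sets on which
$P_0$ is divisible by a fixed nonconstant Hermitian polynomial. Consequently,
\begin{equation}\label{avoid}
\begin{gathered}
\fa\text{ does not vanish identically on any hyperplane of }Z_S\text{ of the form}\\
x_1=a\ \ (\re a\ne0)\qquad\text{or}\qquad x_1=x_2+a\ \ (a\in\CC).
\end{gathered}
\end{equation}

\emph{Step 4: restriction of (\ref{M}) to $Z_S$.} Let $\fq\subset\hL$ be the
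ideal of the locus where $S$ divides $\hP$. It is generated by $\fp^+$ and
$\fp^-$. Let $\hP_0$ be the quotient in the division of $\hP$ by $S$; on this
locus we denote its roots by $x_2,\dots,x_n$. Put $\fb=\fa^+\fa^-\hL$. The ideal
$\fa\fp$ is $\tau$-null, so $\fb\fq$ is $\sigma$-null by Step 1. Since
$(\fa^+)^*=\fa^-$, positivity shows that $\fa^\pm\fq$ are $\sigma$-null as well.
Thus for $G\in\fa[u]$ both sides of (\ref{M}) depend only on the restriction of
$G$ to $Z_S$, where
\[
H=N_0/P_0(u+1)P_0(u-1).
\]
Take $G=g^2u^rP_0(u+1)P_0(u-1)$. Since $\tau(g^2)>0$, we get $\Res u^rN_0=0$ for
all $r\ge0$. This proves (a).

Assume now that $n\ge1$. Taking for $G$ the multiples of $P_0(u\pm1)$ by
$\fa[u]$, we obtain (\ref{K}) for $q\in\fb$, with $P_0,\hP_0,N_0,\tau_w$ in place
of $P,\hP,N,\tau$. Put $\Omega=N_0(y)\,w(y+1,x_2,\dots,x_n)$. Then for $q\in\fb$
\begin{align}
\sigma\big(\hP_0(y-1)q\big)&=\eta\int_{(\imath\RR)^n}
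\sum_k\frac{(N_0q)(x_k-1;\hat x_k)}{P_0'(x_k)}\;w,\label{one}\\
\sigma\big(\hP_0(y+1)\hP_0(y-1)q\big)&=\eta n\int_{\re y=-1}q\,\Omega
=\eta n\int_{\re y=1}q\,\Omega .\label{two}
\end{align}
Here and below $x_2,\dots,x_n$ run over the imaginary axis.

\emph{Step 5: the poles of $w$.} Suppose that $\Omega$ has a pole along $y=\nu$,
with $|\re\nu|<1$. The numbers $\nu\pm1$ are not imaginary. So by (\ref{avoid})
some $q\in\fb$ does not vanish identically at $y=\nu$. Multiply $q$ by a
polynomial in $y$ which makes this pole simple and removes the other poles in the
strip. Multiply it also by an arbitrary symmetric polynomial in $x_2,\dots,x_n$.
Then (\ref{two}) and Lemma \ref{dense} show that the residue vanishes, a
contradiction. Thus $\Omega$ is regular for $|\re y|\le1$. By quasi-periodicity,
the cosines in (c) cancel all poles of $w$.

\emph{Step 6: the zeros of $w$.} Put
\[
\sigma_w(q)=\eta n\int_{\re y=0}\frac{q\,\Omega}{\hP_0(y+1)\hP_0(y-1)},
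\qquad q\in\hL,
\]
where $q$ is restricted to the zero set of $\fq$. By (\ref{two}) and Step 5,
$\sigma=\sigma_w$ on the ideal $\hP_0(y+1)\hP_0(y-1)\fb$. By Lemma
\ref{bessel}(ii), $\sigma-\sigma_w$ is positive. For $q\in\fb$ and
$h=\hP_0(y-1)q$, the product $hh^*$ lies in this ideal. So $h$ is null for
$\sigma-\sigma_w$, and
\begin{equation}\label{three}
\sigma\big(\hP_0(y-1)q\big)=\eta n\int_{\re y=0}\frac{q\,\Omega}{\hP_0(y+1)} .
\end{equation}

Let $n\ge2$, and let $q$ lie in the product of $\fb$ and the discriminant of
$\hP_0$. We compare (\ref{three}) with (\ref{one}). Move the contour in
(\ref{one}) slightly, so that $\re x_1<\dots<\re x_n$, and integrate term by
term. In the $k$-th term move $x_k$ to the line $\re x_k=1$. The resulting
integrals add up to (\ref{three}). On the way we cross the poles $x_k=x_l$ with
$l>k$, and by symmetry the $\binom n2$ residues are equal. Therefore
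\[
\int_{(\imath\RR)^{n-1}}
\frac{(N_0q)(x_2-1;x_2,\dots,x_n)}{\prod_{l\ge3}(x_2-x_l)}\;
w(x_2,x_2,x_3,\dots,x_n)=0 .
\]
Apply (\ref{avoid}) to the hyperplanes $x_1=x_2$ and $x_1=x_2-2$. It shows that
the functions $q(x_2-1;x_2,\dots,x_n)$ form a nonzero ideal in the ring of
polynomials symmetric in $x_3,\dots,x_n$. By Lemma \ref{dense}, $w$ vanishes at
$x_1=x_2$. Being symmetric, it vanishes there to second order. Together with
Step 5, this proves (c).

\emph{Step 7: induction.} Put $\sigma_w=0$ if $n=0$. We check that the pair
$(\tau_w,\sigma_w)$ satisfies (\ref{M}) for all $G$. On $Z_S$,
\[
2\Res\,GH=\sum_k\frac{G^-N_0}{\hP_0(y+1)\hP_0(y-1)}(x_k+1;\hat x_k)
-\sum_k\frac{G^+N_0}{\hP_0(y+1)\hP_0(y-1)}(x_k-1;\hat x_k).
\]
By Steps 5 and 6, each term can be integrated against $w$ separately, and its
contour can be moved to $\re y=0$. The result is
$\eta^{-1}\sigma_w(tG^--G^+)$, as required.

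So $(\tau-\tau_w,\sigma-\sigma_w)$ again satisfies the hypotheses of the lemma.
The support of $\tau-\tau_w$ lies in that of $\tau$ and does not contain $Z_S$.
Noetherian induction completes the proof.
\end{proof}

\end{document}
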